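\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title[Tropical plane curves through points in arbitrary position]{The numbers of tropical plane curves through points in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}

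\begin{abstract}
Gathmann and Markwig proved that the weighted number of plane tropical curves of fixed genus and degree through points in general position is constant, and Itenberg and Mikhalkin extended this to refined weights. We remove the assumption of general position from both results, for all genera and degrees. The points may even coincide. The curves to be counted are characterized by a condition on their subgraphs. For distinct points their multiplicities are given by mixed volumes, and they need not be products over the vertices. The proof makes the moduli space with its refined weights into a tropical cycle, on which arbitrary piecewise linear conditions can be intersected.
\end{abstract}

\maketitle

\section{Introduction}

Mikhalkin's Correspondence Theorem \cite{Mi05} reduces the enumeration of curves in toric surfaces to a count of graphs in the real plane: the tropical curves of genus $g$ with $k$ ends of given directions through $n=k+g-1$ generic points. Gathmann and Markwig showed by tropical means, and for any degree, that this count is the same for all configurations outside a subset of codimension 2 in $\R^{2n}$ \cite[theorem 4.8]{GM07}. Itenberg and Mikhalkin \cite{IM13} then proved that the count through generic points remains invariant when the multiplicities are replaced by the Laurent polynomials of Block and G\"ottsche \cite{BG16}. In this paper we prove both statements with no assumption on the points.

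To see what this should mean, take two points on a horizontal line. Infinitely many tropical lines pass through them, as in (1) below. But if we perturb the points and move them back, the line through them always converges to (2). So only (2) should be counted.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (-2,0)--(0.5,0)--(1.3,0.8) (0.5,0)--(0.5,-1);
\fill (-1.3,0) circle (2pt) (-0.3,0) circle (2pt);
\node at (1.2,-1) {(1)};
\begin{scope}[xshift=4.7cm]
\draw (-2,0)--(-0.3,0)--(0.5,0.8) (-0.3,0)--(-0.3,-1);
\fill (-1.3,0) circle (2pt) (-0.3,0) circle (2pt);
\node at (0.5,-1) {(2)};
\end{scope}
\begin{scope}[xshift=7.5cm,yshift=-0.5cm]
\draw (0,0)--(1,1)--(1,0)--(0,1)--cycle;
\draw (0,0)--(-0.4,-0.8) (1,1)--(1.4,1.8) (1,0)--(1.4,-0.8) (0,1)--(-0.4,1.8);
\fill (0,0) circle (2pt) (1,1) circle (2pt) (1.25,-0.5) circle (2pt) (-0.25,1.5) circle (2pt);
\node at (2.2,-0.5) {(3)};
\end{scope}
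\end{tikzpicture}
\end{center}

The general rule is as follows. Since loops may shrink in the limit, we allow a vertex to have a genus, bounded by the number of interior lattice points of its dual polygon. We join all ends at infinity and call a marked curve \emph{admissible} if every closed subgraph carries at least as many marked points as its genus. The line (1) is not admissible because two of its ends form a loop without marked points. Our main theorem \ref{main} states that, for any $n$ points in the plane, distinct or not,
\begin{itemize}
\item only finitely many admissible curves pass through them;
\item these are exactly the limits of the curves through nearby generic points;
\item their refined multiplicities always add up to the same Laurent polynomial.
\end{itemize}

Theorem \ref{formula} computes these multiplicities from data attached to the vertices. If the graph is a tree, or if no marked point lies on a vertex, the result is a product over the vertices as in \cite{GM07}. In positive genus this can fail as soon as one leaves general position: all vertices of the curve (3) have multiplicity 1, but the curve counts twice. For distinct points the correct formula is a mixed volume of polytopes associated to the marked points.

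At the end of their introduction Gathmann and Markwig ask for a proof of their theorem by intersection theory, in which moving the points is a rational equivalence. We give such a proof for all genera and for the refined weights. The idea is to use the positions of the lines containing the edges as affine coordinates on the moduli space, instead of the lengths of the edges. In these coordinates the refined weights are balanced (theorem \ref{cycle}). Passing through a point $p$ is the divisor of the function that evaluates the tropical polynomial of a curve at $p$, and moving $p$ changes this function by a bounded amount. We do not use the invariance theorems of \cite{GM07} and \cite{IM13}. The method also gives refined invariants for conditions that couple several marked points (corollary \ref{coupled}).

Section \ref{sec-curves} introduces tropical curves and these coordinates, and section \ref{sec-cycles} provides the intersection theory that we need. The moduli spaces are constructed in section \ref{sec-moduli}. In section \ref{sec-enum} we prove the main theorem and relate it to algebraic curves. Section \ref{sec-mult} computes the multiplicities and ends with a comparison with earlier work.

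\section{Plane tropical curves and their moments}\label{sec-curves}

We use the language of \cite[definition 2.1]{GM07}. A flag $F$ of a graph has a vertex $\partial F$ and lies on an edge $[F]$; internal edges consist of two flags, and ends of one. We identify a graph with its topological model. We fix a real number $q>0$ and set
\[ [a]_q=\frac{q^{a/2}-q^{-a/2}}{q^{1/2}-q^{-1/2}},\qquad [a]_1=a. \]
Our identities between Laurent polynomials in $q^{1/2}$ hold for all $q>0$, and hence identically.

\begin{definition}
A \emph{degree} is a tuple $\Delta=(v_1,\dots,v_k)$ of non-zero vectors in $\Z^2$ that span $\R^2$ and have sum zero. Turning them by a right angle and joining them in cyclic order gives the \emph{Newton polygon}. We denote the number of its interior lattice points by $i(\Delta)$.

A \emph{tropical curve} $C$ of degree $\Delta$ is a connected graph $\Gamma$ with $k$ numbered ends, with an integer $g_V\ge0$ and a point $h(V)\in\R^2$ for each vertex $V$ and a vector $v(F)$ for each flag $F$, such that
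\begin{enumerate}
\item the vectors at any vertex $V$ form a degree $\Delta_V$, and those of the ends form $\Delta$;
\item for every internal edge $\{F,F'\}$ we have $v(F')=-v(F)$ and $h(\partial F')-h(\partial F)=l\,v(F)$ for some $l>0$, called its \emph{length}.
\end{enumerate}
We extend $h$ to $\Gamma$ by mapping the edges to segments and rays. The \emph{genus} of $C$ is $g=b_1(\Gamma)+\sum_Vg_V$, and we always set $n=k+g-1$. Isomorphisms have to respect all these data. Forgetting $h$ gives the \emph{type} of $C$.

We call $C$ \emph{regular} if all vertices have valence 3 and genus 0. Its \emph{Block--G\"ottsche weight} is then $m(C)=\prod_V[\,|\det(v,v')|\,]_q$, where $v,v'$ are two of the vectors at $V$.
\end{definition}

The three vectors at a vertex of a regular curve are distinct. As the ends are numbered, a regular type therefore has no non-trivial automorphisms.

\begin{definition}\label{def-adm}
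Let $\hat\Gamma$ be the graph obtained by attaching all ends to one new vertex $\infty$ of genus 0. A \emph{marked curve} $(C,x)$ is a tropical curve with arbitrary points $x_1,\dots,x_n\in\Gamma$. It \emph{passes through} $p\in(\R^2)^n$ if $h(x_i)=p_i$ for all $i$. We set $n_V=\#\{i;\,x_i=V\}$. The marked curve is \emph{admissible} if
\begin{enumerate}
\item $g_V\le i(\Delta_V)$ for every vertex $V$ of $\Gamma$;
\item $\#\{i;\,x_i\in K\}\ge b_1(K)+\sum_{V\in K}g_V$ for every closed subgraph $K\subset\hat\Gamma$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{flow} on $\Gamma$ is a real function on the flags whose values add up to zero at every vertex and on every internal edge. The flows form the space $W_\Gamma=H_1(\hat\Gamma,\R)$ of dimension $n-\sum_Vg_V$, with the lattice of integral flows. For the graph with one vertex and $k$ ends this is $W_\Delta=\{\mu\in\R^k;\,\sum\mu_i=0\}$.

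Edges $[F_1],\dots,[F_r]$ form a \emph{basis} if they are distinct and the other edges form a spanning tree of $\hat\Gamma$. Equivalently, the values on $F_1,\dots,F_r$ are coordinates on $W_\Gamma$. They are then also coordinates on the lattice.

The \emph{moment} of a flag of a tropical curve is $\mu(F)=\det(h(\partial F),v(F))$ (cf.\ \cite{Mi17}). The moments form a flow $\mu(C)$, and the edge $[F]$ is mapped to the zero line of
\[ \ell_F(p)=\det(v(F),p)+\mu(F). \]
\end{definition}

\begin{lemma}\label{rado}
Condition (b) of definition \ref{def-adm} is equivalent to the following. We have $n_V\ge g_V$ for all $V$, and after discarding $g_V$ marked points at each $V$ we can choose for every remaining point an edge whose closure contains it, so that these edges form a basis.
\end{lemma}

\begin{proof}
Condition (b) says that $n_V\ge g_V$ and that every $K$ contains at least $b_1(K)$ of the $r=\dim W_\Gamma$ remaining points. This holds if the edges can be chosen, since $K$ contains at least $b_1(K)$ edges of any basis.

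For the converse we use Rado's theorem \cite{Ra42}: finite sets $B_1,\dots,B_r$ of vectors have linearly independent representatives if the union of any $j$ of them has rank at least $j$. Let $B_i\subset W_\Gamma^*$ consist of the evaluations on the edges whose closure contains $x_i$. Given $j$ of the points, delete all these open edges from $\hat\Gamma$, as well as the vertices among the $j$ points. What is left is a closed subgraph $K$ with at most $r-j$ of the points. The common kernel of the $j$ sets is $H_1(K,\R)$, so their rank is $r-b_1(K)\ge j$.
\end{proof}

\begin{remark}\label{rem-gm}
If all $g_V$ vanish, the admissible curves are thus exactly the marked curves of \cite[definition 2.8]{GM07}. Gathmann and Markwig doubted that their definition is appropriate for very special curves \cite[remark 2.12]{GM07}. Theorem \ref{main} shows that it is, provided that the graph has full genus.
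\end{remark}

\begin{lemma}\label{convex}
Let $C$ be a tropical curve.
\begin{enumerate}
\item The vectors of the flags leaving a non-empty set $U$ of vertices span $\R^2$.
\item For every vertex $V$ the restriction map $W_\Gamma\to W_{\Delta_V}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero linear form $\lambda$ is positive on some vector of every degree. So at a vertex where $\lambda\circ h$ attains its maximum on $U$ there is a flag $F$ with $\lambda(v(F))>0$, and this flag leaves $U$. This proves (a).

Suppose that a component of $\Gamma\setminus\{V\}$ contains no end, and let $U$ be its set of vertices. Choose $\lambda$ such that $\lambda\circ h$ is larger at some vertex of $U$ than at $V$. Then the flag found above leaves $U$ but does not lead to $V$, which is impossible. Hence every flag at $V$ starts a path to $\infty$ that does not return to $V$. The differences of these paths are flows whose restrictions span $W_{\Delta_V}$.
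\end{proof}

\begin{definition}\label{def-f}
Fix a vector $w$ of irrational slope. For a vertex $V$ with flags $F_1,\dots,F_r$, ordered counterclockwise starting from $w$, let $f_V=\max_{0\le j\le r}(\ell_{F_1}+\dots+\ell_{F_j})$. For an internal edge $E$ let $f_E=\max(0,\ell_F)$, where $F$ is its flag with $\det(v(F),w)<0$. The \emph{tropical polynomial} of $C$ is
\[ f_C=\sum_Vf_V-\sum_Ef_E:\ \R^2\to\R. \]
\end{definition}

The two rays along the flags of an internal edge cover the edge twice and the rest of its line once. Hence $f_C$ is characterized by the following property:
\begin{itemize}
\item[$(*)$] It is affine on each component of $\R^2\setminus h(\Gamma)$, vanishes on the one containing $tw$ for $t\gg0$, and changes by $\ell_F$ on crossing $[F]$ from right to left, looking along $v(F)$.
\end{itemize}
So $f_C$ is the usual convex function with corner locus $h(\Gamma)$. Its slopes are lattice points of the Newton polygon, which we place with a vertex at $0$ accordingly.

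\begin{proposition}\label{types}
Fix $g$ and $\Delta$.
\begin{enumerate}
\item There are only finitely many types.
\item For a type $\alpha$ the possible maps $h$ form a relatively open convex cone $\sigma_\alpha$, and $\mu:\sigma_\alpha\to W_\Gamma$ is linear and injective. Its image has codimension at least $\val V-3$ for every vertex $V$, and it is open if $\alpha$ is regular. In particular $\dim\sigma_\alpha\le n$, with equality exactly for regular types.
\item Regular curves exist if and only if $g\le i(\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are finitely many graphs since all valences are at least 3. Let $\lambda$ be a coordinate on $\R^2$. As the vectors at each vertex have sum zero, the sum of $|\lambda(v(F))|$ over the edges meeting a generic line $\{\lambda=c\}$ does not depend on $c$. So the $v(F)$ are bounded in terms of $\Delta$.

(b) The point $h(V)$ is the intersection of the lines $\ell_F=0$ of its flags, so $\mu$ is injective. The moments at $V$ lie in a 2-dimensional subspace of $W_{\Delta_V}$, and lemma \ref{convex} (b) gives the bound. If $\alpha$ is regular then for any flow the three lines at a vertex are concurrent, because their equations add up to zero. So the only conditions on the flow are that the lengths be positive.

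(c) If $g\le i(\Delta)$, take the $k$ boundary points of the Newton polygon at which its vectors are joined, and $g$ interior lattice points. A generic strictly concave height function induces a triangulation with exactly these vertices, and the dual curve is regular of genus $g$.

Conversely, $f_C$ determines $C$ up to finitely many choices, since each $h(V)$ is a vertex of its corner locus. By $(*)$ the moments of the ends determine $f_C$ on the unbounded regions. The bounded regions have distinct interior lattice points as slopes, and each needs one more constant. Hence $\dim\sigma_\alpha\le k-1+i(\Delta)$, and we apply (b).
\end{proof}

The only wall-crossing computation that we need is the following one, which goes back to \cite{GM07} and \cite{IM13}.

\begin{lemma}\label{four}
Let $k\le4$. The sum of $m(C)$ over the regular curves of genus 0 and degree $\Delta$ whose ends have given generic moments $\mu\in W_\Delta$ does not depend on $\mu$.
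\end{lemma}

\begin{proof}
This is clear for $k=3$. For $k=4$ put $d_{ij}=\det(v_i,v_j)$ and $\lambda=d_{23}\mu_1+d_{31}\mu_2+d_{12}\mu_3$. A regular curve in which the ends $1,2$ meet at $P$ and the ends $3,4$ at $Q$ requires $d_{12}d_{34}\ne0$. In this case $\mu$ determines $P$ and $Q$, and $Q-P=l(v_3+v_4)$ for some real $l$. From $d_{23}v_1+d_{31}v_2+d_{12}v_3=0$ we get $\lambda=-l\,d_{12}d_{34}$. So the curve exists if and only if $[d_{12}]_q[d_{34}]_q$ has the sign of $-\lambda$, and its weight is the absolute value of this product. The other two types arise by cyclic permutation of $1,2,3$, which preserves $\lambda$. The claim therefore follows from
\[ [d_{12}]_q[d_{34}]_q+[d_{23}]_q[d_{14}]_q+[d_{31}]_q[d_{24}]_q=0. \]
With $a=d_{12}$, $b=d_{23}$, $c=d_{31}$ the left hand side is $[a]_q[b-c]_q+[b]_q[c-a]_q+[c]_q[a-b]_q$, which vanishes on expanding.
\end{proof}

\section{Tropical cycles}\label{sec-cycles}

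We need the divisors of Allermann and Rau \cite{AR10} on spaces whose affine functions are given only locally, in the spirit of \cite{Gr18} and \cite{CGM22}. As our weights are real and our spaces have no preferred lattices we include the proofs.

\begin{definition}
A \emph{tropical space} is a finite polyhedral complex $X$ with a vector space $A_\tau$ of functions for each cell $\tau$. These functions are defined on the union of the cells containing $\tau$ and are affine on each of them. We require that
\begin{enumerate}
\item $A_\tau$ contains the constants and the restriction of $A_\rho$ for each face $\rho$ of $\tau$;
\item every affine function on $\tau$ extends to an element of $A_\tau$.
\end{enumerate}
In a subdivision each new cell inherits the functions of the smallest old cell containing it. A function is \emph{piecewise linear} if it is affine on the closed cells of some subdivision. It is \emph{locally affine} at a point in the relative interior of $\tau$ if it agrees near this point with an element of $A_\tau$. Vector spaces carry their usual affine functions, and products carry the sums of functions from the factors.
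\end{definition}

\begin{definition}
A \emph{weight} on a $d$-dimensional cell $\sigma$ is an expression $c\,|u_1\wedge\dots\wedge u_d|$ with $c\in\R$ and $u_1,\dots,u_d$ a basis of its tangent space, subject to the rule $|t\xi|=|t|\,|\xi|$. Let $\tau$ be a facet of $\sigma$, and let $f$ be affine on $\sigma$ and zero on $\tau$. If $\xi$ is tangent to $\tau$ and $u$ points into $\sigma$ we define a weight on $\tau$ by
\[ \partial_f\bigl(c\,|u\wedge\xi|\bigr)=c\,df(u)\,|\xi|. \]
A \emph{$d$-cycle} $Z$ is a collection of weights $Z_\sigma$ on the $d$-cells of a subdivision such that $\sum_{\sigma\supset\tau}\partial_fZ_\sigma=0$ for every $(d-1)$-cell $\tau$ and every $f\in A_\tau$ vanishing on $\tau$. The degree of a 0-cycle is the sum of its weights. If $\varphi$ is affine on all cells we set
\[ (\varphi\cdot Z)_\tau=\sum_{\sigma\supset\tau}\partial_{\varphi-a}Z_\sigma,\qquad\text{where $a\in A_\tau$ and $a|_\tau=\varphi|_\tau$}. \]
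\end{definition}

This is independent of $a$, linear in $\varphi$, and compatible with subdivisions. It vanishes wherever $\varphi$ is locally affine. Products of cycles are cycles, and $\varphi\cdot(Z\times Z')=(\varphi\cdot Z)\times Z'$ for a function $\varphi$ on the first factor.

\begin{example}\label{linear}
A vector space $W$ with a lattice has a cycle $[W]$ whose weight is given by a lattice basis. Let $\ell_1,\dots,\ell_r$ be affine functions. If their linear parts map the lattice onto $\Z^r$ then $\prod_i\max(0,\ell_i)\cdot[W]$ is their common zero set with its lattice weight. If instead we only assume $r=\dim W$, then the degree of this product is the absolute value of the determinant of the linear parts.
\end{example}

\begin{proposition}\label{rules}
Let $Z$ be a $d$-cycle on $X$, and let all functions below be piecewise linear.
\begin{enumerate}
\item $\varphi\cdot Z$ is a $(d-1)$-cycle, and $\psi\cdot\varphi\cdot Z=\varphi\cdot\psi\cdot Z$.
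\item $\deg(\varphi_1\cdots\varphi_d\cdot Z)$ does not change if we add bounded functions to the $\varphi_i$.
\item If $\Phi:X\to\R^N$ is everywhere locally affine then there is a push-forward cycle $\Phi_*Z$, and $\varphi\cdot\Phi_*Z=\Phi_*((\varphi\circ\Phi)\cdot Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\rho$ be a $(d-2)$-cell, and fix a non-zero weight $|\xi|$ on it. After subtracting elements of $A_\rho$ we may assume that $\varphi$ and $\psi$ vanish on $\rho$. For each $(d-1)$-cell $\tau\supset\rho$ choose a vector $u_\tau$ pointing into $\tau$, and $b_\tau\in A_\tau$ vanishing on $\rho$ with $db_\tau(u_\tau)=1$. Put $\varphi_\tau=d\varphi(u_\tau)$ and $\psi_\tau=d\psi(u_\tau)$. Each $d$-cell $\sigma\supset\rho$ has two facets $\tau,\tau'$ containing $\rho$, and we write $Z_\sigma=c_\sigma|u_\tau\wedge u_{\tau'}\wedge\xi|$. Taking $a=\varphi_\tau b_\tau$ we find that $\sum_\tau\partial_\psi(\varphi\cdot Z)_\tau$ is $|\xi|$ times
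\[ \sum_\sigma c_\sigma\bigl(\varphi_\tau\psi_{\tau'}+\varphi_{\tau'}\psi_\tau-\varphi_\tau\psi_\tau\,db_\tau(u_{\tau'})-\varphi_{\tau'}\psi_{\tau'}\,db_{\tau'}(u_\tau)\bigr). \]
This is symmetric in $\varphi$ and $\psi$. In particular it vanishes for $\psi\in A_\rho$, since then $\psi\cdot Z=0$ around $\rho$. Both claims follow.

(b) By (a) it suffices to show that $\deg(\varphi\cdot Z)=0$ for $d=1$ and bounded $\varphi$. At each vertex we can take $a$ to be constant. The contributions of the two endpoints of a bounded 1-cell then cancel, and $\varphi$ is constant on the unbounded 1-cells.

(c) Subdivide so that $\Phi$ maps cells onto cells of a polyhedral complex in $\R^N$. The weight of a $d$-cell in $\Phi_*Z$ is the sum of the images of the $Z_\sigma$ over the $d$-cells $\sigma$ mapping onto it. Let $f$ be affine on all cells and zero on a $(d-1)$-cell $\tau'$. Then
\[ \sum_{\sigma'\supset\tau'}\partial_f(\Phi_*Z)_{\sigma'}=\sum_\tau\Phi_*\sum_{\sigma\supset\tau}\partial_{f\circ\Phi}Z_\sigma, \]
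where $\tau$ runs over the $(d-1)$-cells mapping onto $\tau'$, because the $d$-cells that are collapsed onto $\tau'$ contribute zero. For affine $f$ this is the cycle condition, and for $f=\varphi-a$ it is the stated formula.
\end{proof}

\section{Moduli spaces as tropical cycles}\label{sec-moduli}

\begin{definition}
Let $\calM_{g,\Delta}$ be the set of isomorphism classes of unmarked tropical curves of genus $g$ and degree $\Delta$. At a boundary point of $\sigma_\alpha$ some lengths are zero. We contract these edges and give each new vertex the total genus of the subgraph that it replaces. By lemma \ref{convex} (a) the result is a tropical curve. In this way $\calM_{g,\Delta}$ is glued from the closed cones $\overline\sigma_\alpha$.
\end{definition}

Each $\overline\sigma_\alpha$ is the product of $\R^2$, the position of the vertex of the first end, with a pointed cone of lengths. We subdivide the latter barycentrically, using the generators of total length 1. An automorphism of $\alpha$ that preserves a cell then fixes it pointwise, and the closed cells embed in $\calM_{g,\Delta}$ (cf.\ \cite[section 2]{ACP15}). After a second barycentric subdivision $\calM_{g,\Delta}$ is a polyhedral complex. The group $\Aut C$ is constant on the relative interior of each cell.

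\begin{definition}
For a curve $C$ let $X_C=\prod_V\calM_{g_V,\Delta_V}$, where the ends in each factor are indexed by the flags at $V$. A \emph{deformation} of $C$ is a tuple $D=(D_V)\in X_C$ whose moments satisfy $\mu(F)+\mu(F')=0$ for all internal edges $\{F,F'\}$ of $\Gamma$. Joining the corresponding ends gives a graph $\Gamma_D$ with a flow $\mu(D)$ and a contraction $\Gamma_D\to\Gamma$. We call $D$ regular if all $D_V$ are, and then set $m(D)=\prod_Vm(D_V)$.
\end{definition}

\begin{lemma}\label{local}
For small $t>0$, scaling each $D_V$ by $t$ and translating it by $h(V)$ gives a curve $C+tD\in\calM_{g,\Delta}$ with graph $\Gamma_D$. Every curve close to $C$ is of the form $C+D$ for a small deformation $D$, which is unique up to $\Aut C$. This group acts freely on the regular deformations.
\end{lemma}

\begin{proof}
Two ends that are to be joined have opposite moments, so they lie on the same line. They start close to the two endpoints of an edge of $C$, so they can be joined by an edge of positive length. Conversely, a curve close to $C$ lies in some $\sigma_\alpha$, close to a point of $\overline\sigma_\alpha$ representing $C$. Cutting the edges that survive in $C$ gives $D$. An isomorphism between two such curves preserves the set of short edges. It thus induces an automorphism of the type of $C$ that changes $h$ only slightly, and hence not at all. Finally, an automorphism of $C$ fixing a regular $D$ lifts to the regular curve $C+tD$, so it is trivial.
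\end{proof}

\begin{definition}
Let $C$ be a curve with graph $\Gamma$ in the relative interior of a cell $\tau$. The curves in any cell containing $\tau$ come with a contraction onto $\Gamma$ that is unique up to $\Aut C$, and their moments restrict to a flow on $\Gamma$. We let $A_\tau$ consist of the $\Aut C$-invariant affine functions of this flow.

Every $n$-cell consists of regular curves $C'$ of a single type and is embedded by $\mu$ in their space of flows. We give it $m(C')$ times the lattice weight of this space, and denote the resulting collection of weights by $[\calM_{g,\Delta}]$.
\end{definition}

This makes $\calM_{g,\Delta}$ a tropical space. Indeed, $\Aut C$ fixes $\tau$ pointwise and so acts by automorphisms on the curves in its faces, which gives the first axiom. The second follows from the injectivity of $\mu$ by averaging over $\Aut C$.

\begin{theorem}\label{cycle}
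For all $g$, $\Delta$ and $q$ the weights $[\calM_{g,\Delta}]$ form an $n$-cycle. Hence any piecewise linear functions $\varphi_1,\dots,\varphi_n$ on $\calM_{g,\Delta}$ have an intersection number $\deg(\varphi_1\cdots\varphi_n\cdot[\calM_{g,\Delta}])$, which depends on them only up to bounded functions.
\end{theorem}

\begin{proof}
Let $C$ lie in the relative interior of an $(n-1)$-cell $\tau$, and let $f\in A_\tau$ vanish on $\tau$. If some $g_V$ is positive then $\dim W_\Gamma\le n-1$. So $\mu(\tau)$ has full dimension, $f=0$, and there is nothing to check.

Otherwise $\dim W_\Gamma=n$, and we may assume that the zero set of $f$ is the hyperplane spanned by $\mu(\tau)$. For each $n$-cell $\sigma\supset\tau$ the contraction onto $\Gamma$ is an isomorphism on integral flows. So we have to show that the Block--G\"ottsche weights of the cells with $f>0$ and of those with $f<0$ have the same sum.

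Let $\nu\in W_\Gamma$ be small and generic. By lemma \ref{local} the regular deformations whose flow restricts to $\nu$ correspond to the $n$-cells $\sigma\supset\tau$ on which $f$ has the sign of $f(\mu(C)+\nu)$, with each cell occurring $\#\Aut C$ times. On the other hand, such a deformation is an independent choice of rational curves $D_V$ whose ends have prescribed moments. These moments are generic by lemma \ref{convex} (b), and all valences are at most 4 by proposition \ref{types} (b). By lemma \ref{four} the weighted number of choices does not depend on $\nu$.
\end{proof}

\begin{lemma}\label{point}
The function $(C,p)\mapsto f_C(p)$ on $\calM_{g,\Delta}\times\R^2$ has the following properties.
\begin{enumerate}
\item It is piecewise linear, and $f_C(p+u)-f_C(p)$ is bounded for fixed $u$.
\item It is locally affine at $(C,p)$ if $p\notin h(\Gamma)$.
\item If $C$ is regular and $p$ is not the image of a vertex, then near $(C,p)$ it is an affine function plus one term $\max(0,\ell_F)$ for each edge $[F]$ through $p$.
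\end{enumerate}
\end{lemma}

\begin{proof}
The formula of definition \ref{def-f} is piecewise linear on $\overline\sigma_\alpha\times\R^2$, and on the boundary it satisfies $(*)$ for the contracted curve. The slopes of $f_C$ lie in the Newton polygon. This proves (a).

For (b) and (c) join $p$ to the region where $f_C=0$ by a path that avoids the images of the vertices and is transverse to the edges. If we move $(C,p)$ slightly the path crosses the same edges, except possibly for those through $p$. Now apply $(*)$, and note that the set of crossed edges is invariant under $\Aut C$.
\end{proof}

\section{Enumerative geometry in arbitrary position}\label{sec-enum}

We define the multiplicity of a marked curve as an intersection number on the product of the moduli spaces of its vertices.

\begin{definition}\label{def-mult}
Let $(C,x)$ be a marked curve and $\eps\in(\R^2)^n$. On $X_C$ we have the product cycle $[X_C]$, the functions $\delta_E=\max(0,\mu(F)+\mu(F'))$ for the internal edges $E=\{F,F'\}$ of $\Gamma$, and the functions
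\[ \varphi_i^\eps(D)=\begin{cases}f_{D_V}(\eps_i)&\text{if $x_i$ is the vertex $V$},\\ \max(0,\ell_F(\eps_i))&\text{if $x_i$ lies in the interior of $[F]$}.\end{cases} \]
Here $\mu$ and $\ell_F$ refer to $D$. The \emph{multiplicity} of $(C,x)$ is
\[ \mult(C,x)=\frac1{\#\Aut(C,x)}\deg\Bigl(\varphi_1^0\cdots\varphi_n^0\cdot\prod_E\delta_E\cdot[X_C]\Bigr). \]
A \emph{resolution of $(C,x)$ through $\eps$} is a deformation $D$ with $\ell_F(\eps_i)=0$ whenever $x_i$ lies in the interior of $[F]$, together with a point $y_i$ of $D_V$ mapping to $\eps_i$ whenever $x_i=V$.
\end{definition}

\begin{proposition}\label{count}
For $\eps$ outside a finite union of linear hyperplanes there are finitely many resolutions of $(C,x)$ through $\eps$. In each of them $D$ is regular, no $y_i$ is a vertex, and the edges of $\Gamma_D$ carrying the $n$ marked points form a basis. Moreover,
\[ \#\Aut(C,x)\cdot\mult(C,x)=\sum_{\text{resolutions}}m(D). \]
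\end{proposition}

\begin{proof}
By lemma \ref{local} and proposition \ref{types} the deformations of a fixed type form a cone of dimension at most $n$, with equality only if they are regular. Given $D$, each $\eps_i$ has at most one degree of freedom, and none if $y_i$ is a vertex. So for generic $\eps$ the deformation is regular and the marked points lie on edges $[F_1],\dots,[F_n]$ of $\Gamma_D$, with
\begin{equation}\label{eq}
\mu(F_i)=\det(\eps_i,v(F_i))\qquad\text{for all $i$}.
\end{equation}
If these edges are not a basis then \eqref{eq} imposes a linear condition on $\eps$. If they are, then \eqref{eq} determines $D$ within its type. This proves the first two claims.

The $n$-cycle $S=\prod_E\delta_E\cdot[X_C]$ is supported on the deformations. Near a regular deformation $D$, the space $X_C$ is the product of the spaces of flows of the $D_V$. The forms $\mu(F)+\mu(F')$ are jointly surjective on integral points, as one sees by sending a unit flow from the middle of the edge $\{F,F'\}$ to an end of $\Gamma_D$. By example \ref{linear} we thus have $S=m(D)\,[W_{\Gamma_D}]$ near $D$.

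As $\varphi_i^\eps-\varphi_i^0$ is bounded we may compute the degree from $\varphi_1^\eps\cdots\varphi_n^\eps\cdot S$. By lemma \ref{point} (b) this cycle is supported on the $D$ that underlie a resolution. Near such a $D$ we expand the product using lemma \ref{point} (c). There is one term for each choice of the $y_i$, and by example \ref{linear} it contributes $m(D)$.
\end{proof}

In particular the multiplicity does not depend on $w$ or on the flags chosen in its definition. We call $\eps$ \emph{generic} if it avoids these hyperplanes for all of the finitely many types of marked curves of the given genus and degree.

\begin{definition}
Let $I$ be a proper subset of the ends. Take a curve with a single vertex of genus $g$, with one marked point on each end in $I$ and all others on the vertex. We denote its multiplicity by $N^I_{g,\Delta}$. We write $N_{g,\Delta}$ if $I=\emptyset$, and $R_{g,\Delta}$ if $\#I=k-1$.
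\end{definition}

By proposition \ref{count}, $N^I_{g,\Delta}$ is the sum of the Block--G\"ottsche weights of the curves whose ends in $I$ lie on given generic lines and that pass through $n-\#I$ generic points. So we have already recovered the invariance for generic points. The number $R_{g,\Delta}$ does not depend on the omitted end, since the moment of this end is determined by the others.

\begin{theorem}\label{main}
Let $g\ge0$, let $\Delta$ be any degree, and let $p\in(\R^2)^n$ be arbitrary.
\begin{enumerate}
\item The multiplicity of a marked curve is a Laurent polynomial in $q^{1/2}$ with non-negative integer coefficients. It is non-zero if and only if the curve is admissible.
\item Only finitely many admissible curves $(C,x)$ of genus $g$ and degree $\Delta$ pass through $p$, and
\[ \sum_{(C,x)}\mult(C,x)=N_{g,\Delta}. \]
In particular this sum is constant on all of $\R^{2n}$.
\item Let $\eps$ be generic. As $t\to0^+$, each marked curve through $p+t\eps$ converges to an admissible curve through $p$. The Block--G\"ottsche weights of those converging to $(C,x)$ add up to $\mult(C,x)$.
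\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim follows from proposition \ref{count}, since $\Aut(C,x)$ acts freely on the resolutions.

Assume that $\mult(C,x)\ne0$, and choose a resolution through a generic $\eps$. All $D_V$ are regular, so $g_V\le i(\Delta_V)$ by proposition \ref{types} (c). The inverse image in $\hat\Gamma_D$ of a closed subgraph $K\subset\hat\Gamma$ has first Betti number $b_1(K)+\sum_{V\in K}g_V$. It therefore contains at least this many edges of the basis of marked edges, and the corresponding $x_i$ lie in $K$. So $(C,x)$ is admissible.

For the converse we make an observation. Suppose that $C$ has a regular deformation $D$ with a basis $E_1,\dots,E_n$ of $\Gamma_D$, such that $E_i$ is an edge of $D_V$ if $x_i=V$, and is the edge containing $x_i$ otherwise. Choosing interior points of these edges gives a resolution through some $\eps$. By solving \eqref{eq} we get a resolution through every nearby $\eps'$, and thus through a generic one. Hence $\mult(C,x)\ne0$.

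Now let $(C,x)$ be admissible. For each $V$ there is a regular curve of genus $g_V$ and degree $\Delta_V$. All but one of its ends form a basis together with the $g_V$ internal edges outside a spanning tree. So the observation shows that $R_{g_V,\Delta_V}\ne0$. By proposition \ref{count} the moments of the ends of such regular curves then fill a dense open subset of $W_{\Delta_V}$. By lemma \ref{convex} (b) there is a flow on $\Gamma$ that restricts into all these subsets, and so $C$ has a regular deformation $D$.

Choose a basis of $\Gamma$ as in lemma \ref{rado}. To the $g_V$ discarded points at $V$ assign the internal edges of $D_V$ outside a spanning tree. Together these edges form a basis of $\Gamma_D$ as in the observation. Hence $\mult(C,x)\ne0$.

(c) The configuration $p+t\eps$ is generic for small $t>0$. For a regular type with a basis of marked edges, the condition of passing through $p+t\eps$ determines the flow as an affine function of $t$. This flow defines a marked curve if and only if finitely many affine functions of $t$ are positive, which happens either for all small $t>0$ or for none. So the marked curves through $p+t\eps$ form finitely many families that depend affinely on $t$. Each of them has a limit $(C,x)$ passing through $p$.

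A family with limit $(C,x)$ has the form $C+tD$, where $D$ is given by the derivatives of the positions of the vertices. The condition that its marked points map to $p+t\eps$ says exactly that they make $D$ a resolution through $\eps$. Conversely, every resolution gives such a family for small $t$. By lemma \ref{local} the families with limit $(C,x)$ correspond to the orbits of the free action of $\Aut(C,x)$ on the resolutions. So their total weight is $\mult(C,x)$ by proposition \ref{count}, and the limits are admissible by (a).

(b) By (a) and (c) every admissible curve through $p$ is the limit of one of the finitely many families. Their total weight is $N_{g,\Delta}$.
\end{proof}

For $q=1$ the multiplicities count algebraic curves. We denote by $\Aut\Delta$ the group of permutations preserving the tuple $\Delta$; it accounts for our numbering of the ends.

\begin{corollary}
Let $\Delta$ consist of primitive vectors, and let $p\in(\Q^2)^n$ be arbitrary. Over the field of Puiseux series in $s$ consider the points $z_i=(a_is^{-p_{i1}},b_is^{-p_{i2}})$ with general $a_i,b_i\in\CC^*$. Among the irreducible nodal curves of genus $g$ with the Newton polygon of $\Delta$ through these points, the number of those with a given weighted tropicalization $T$ is
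\[ \frac1{\#\Aut\Delta}\sum\mult(C,x)\big|_{q=1}, \]
where the sum is over the admissible curves through $p$ with image $T$.
\end{corollary}

\begin{proof}
For $p$ outside finitely many hyperplanes this is the Correspondence Theorem \cite[theorem 1]{Mi05}, in its non-archimedean form \cite{Sh06}. By theorem \ref{main} (c) it remains to show that the tropical polynomials of the algebraic curves vary continuously with $p$, as a multiset.

Let $c_{j,e}$ be the coefficients of the $j$-th curve, where $e$ runs over the lattice points of the Newton polygon and $c_{j,0}=1$. Let $\gamma_{j,e}\in\R\cup\{-\infty\}$ be minus their valuations. The coefficients of the polynomial $\prod_j\sum_ec_{j,e}u_e$ are rational functions of the $z_i$ defined over $\CC$. For general $a_i,b_i$ their valuations are therefore continuous in $p$, and so is the function
\[ U\mapsto\sum_j\max_e(\gamma_{j,e}+U_e). \]
Its value at $0$ bounds all $\gamma_{j,e}$ from above. Its derivative by $U_0$ at a generic $U$ is the number of $j$ with $\gamma_{j,e}<U_0-U_e$ for all $e\ne0$, so the function determines the multiset of the vectors $\gamma_j$. Since the intervals $[-\infty,c]$ are compact, this multiset is continuous in $p$.
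\end{proof}

Theorem \ref{cycle} also gives refined invariants for joint conditions on several points. For example, we may require that two points of the curve differ by a given vector and that the first of them lies on a given tropical line.

\begin{corollary}\label{coupled}
Let $r\ge n$, and let $B$ be a tropical cycle of dimension $r-n$ in $(\R^2)^r$ with rational cells $\sigma$ of multiplicities $\omega(\sigma)$. For generic $u\in(\R^2)^r$ finitely many curves of genus $g$ and degree $\Delta$ with $r$ marked points satisfy $h(x)\in B+u$. They are regular, each $x_i$ lies in the interior of an edge $[F_i]$, and $h(x)-u$ lies in the interior of a maximal cell $\sigma$. The sum of $m(C)\,\omega(\sigma)\,|\det L|$ over these curves does not depend on $u$, where
\[ L:W_\Gamma\times T\sigma\to\R^r,\quad(\mu,b)\mapsto\bigl(\mu(F_i)+\det(v(F_i),b_i)\bigr)_i \]
is written in lattice bases.
\end{corollary}

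\begin{proof}
The triples $(C,x,b)$ with $b\in B$ form polyhedra of dimension at most $2r$, with equality only in the stated situation. There $u=h(x)-b$ sweeps out an open set only if $\det L\ne0$. As in proposition \ref{count}, lemma \ref{point} and example \ref{linear} now identify the sum with the intersection number of the $r$ functions $(C,b)\mapsto f_C(b_i+u_i)$ on $[\calM_{g,\Delta}]\times B$. Changing $u$ adds bounded functions to them.
\end{proof}

\section{Multiplicities of tropical curves}\label{sec-mult}

It remains to express the multiplicities through objects in vector spaces that depend on one vertex only.

\begin{definition}
Let $\varphi(C)=f_C(0)$, and let $\mu:\calM_{g,\Delta}\to W_\Delta$ record the moments of the ends. For $r\ge0$ the \emph{vertex cycle} $Z^r_{g,\Delta}$ is $\mu_*(\varphi^r\cdot[\calM_{g,\Delta}])$, where $\varphi^r$ denotes $r$-fold intersection with $\varphi$.
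\end{definition}

This cycle has codimension $r-g$, so it vanishes for $r<g$. For $r=g$ it is a multiple of $[W_\Delta]$. Intersecting it with $k-1$ of the functions $\max(0,\mu_i)$ shows that $Z^g_{g,\Delta}=R_{g,\Delta}\,[W_\Delta]$. For distinct marked points we need only one more case.

\begin{lemma}\label{polytope}
For generic $\nu\in W_\Delta$ let
\[ s_\Delta(\nu)=\sum_Cm(C)\,f_C(0), \]
where the sum is over the regular curves of genus 0 and degree $\Delta$ with $\mu(C)=\nu$. Then $s_\Delta$ extends to the support function of a polytope $P_\Delta\subset W_\Delta^*$ with rational normal fan, and $Z^1_{0,\Delta}=s_\Delta\cdot[W_\Delta]$.
\end{lemma}

\begin{proof}
In genus 0 the map $\mu$ is injective on cells. Subdivide both spaces into rational cones so that $\varphi$ is linear on cells and $\mu$ maps cells onto cells. Then $s_\Delta$ is linear on each chamber. Let $\tau'$ be a wall between two chambers. Every $n$-cell over one of them has a unique facet $\tau$ over $\tau'$. Write $\varphi|_\tau=a_\tau\circ\mu$ with $a_\tau$ linear. By theorem \ref{cycle} the $n$-cells around $\tau$ have the same total Block--G\"ottsche weight $c_\tau$ over both chambers. So on both chambers $s_\Delta-\sum_\tau c_\tau a_\tau$ is the weighted sum of the functions $\varphi-a_\tau\circ\mu$, which vanish over $\tau'$. Hence $s_\Delta$ is continuous, and $s_\Delta\cdot[W_\Delta]=Z^1_{0,\Delta}$.

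Each $\sigma_\alpha$ is invariant under translations. So the curves through $0$ that are not regular or have a vertex at $0$ form a set of dimension at most $n-2$. By lemma \ref{point} (b) and (c) the weights of $\varphi\cdot[\calM_{0,\Delta}]$ are therefore non-negative. Thus $s_\Delta$ is convex across every wall, and hence convex.
\end{proof}

Two pieces of notation are needed for the formula. First, for a marked curve let $P_i\subset W_\Gamma^*$ be the image of $P_{\Delta_V}$ if $x_i$ is a vertex $V$ of genus 0, and the segment from $0$ to $\mu(F)$ if $x_i$ lies in the interior of $[F]$. We normalize the mixed volume $\MV$ so that it is 1 for the segments of a lattice basis.

Second, let $F$ be a flag at a vertex $V$ of a tree $\Gamma$. Let $B_F$ be the component of $\Gamma\setminus\{V\}$ in the direction of $F$, with $k_F$ ends and total genus $g_F$. We call $F$ \emph{fixed} if $B_F$ contains $k_F+g_F$ marked points, and denote the set of fixed flags at $V$ by $I_V$.

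\begin{theorem}\label{formula}
Let $(C,x)$ be admissible.
\begin{enumerate}
\item Let $[F]$ run over the edges with a marked point in their interior. Then, as an intersection number in the vector space $\prod_VW_{\Delta_V}$,
\[ \mult(C,x)=\frac1{\#\Aut(C,x)}\deg\Bigl(\prod_{[F]}\max(0,\mu(F))\cdot\prod_E\delta_E\cdot\prod_VZ^{n_V}_{g_V,\Delta_V}\Bigr). \]
\item If the $x_i$ are distinct, for instance if the $p_i$ are, then
\[ \mult(C,x)=\frac{\MV(P_i;\ x_i\text{ is not a vertex of genus }1)}{\#\Aut(C,x)}\prod_{V:\,n_V=g_V}R_{g_V,\Delta_V}. \]
\item If no $x_i$ is a vertex then $\mult(C,x)=\prod_VR_{0,\Delta_V}$.
\item If $\Gamma$ is a tree then $\mult(C,x)=\prod_VN^{I_V}_{g_V,\Delta_V}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In definition \ref{def-mult} intersect first with the functions of the marked points on vertices. The other functions depend only on the moments of the ends of the $D_V$, so proposition \ref{rules} (c) applies.

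(b) Here $g_V\le n_V\le1$. So each vertex cycle is $R_{g_V,\Delta_V}[W_{\Delta_V}]$ or $s_{\Delta_V}\cdot[W_{\Delta_V}]$. Intersecting $\prod_V[W_{\Delta_V}]$ with the $\delta_E$ gives $[W_\Gamma]$, as in proposition \ref{count}. We are left with the intersection number of the support functions of the $P_i$ on $[W_\Gamma]$. For lattice polytopes such a number is the mixed volume by the tropical Bernstein theorem \cite[section 4.6]{MS15}. This extends to our case by multilinearity, since a polytope with rational normal fan is, up to translation, a positive Minkowski combination of lattice polytopes.

(c) By lemma \ref{rado} the marked edges form a basis, so the mixed volume in (b) is 1. An automorphism of $(C,x)$ fixes this basis and thus acts trivially on $W_\Gamma$. By lemma \ref{convex} (b) it then fixes all flags at any vertex that it fixes. As it fixes the ends, it is trivial.

(d) Admissibility, applied to the subgraphs on the two sides of $[F]$, shows that $B_F$ contains either $k_F+g_F-1$ or $k_F+g_F$ marked points. Counting all marked points gives $n_V+\#I_V=\val V+g_V-1$, so $I_V$ is a proper subset of the flags. The same count shows that an unmarked internal edge has one fixed flag, an unmarked end has none, and all flags of an edge with a marked point in its interior are fixed.

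Order the vertices so that on each unmarked internal edge the fixed flag belongs to the later vertex. We construct the resolutions by choosing the $D_V$ in this order. When we reach $V$ we are given $n_V$ points and the moments of the flags $F\in I_V$. By induction and lemma \ref{convex} (b), each of these moments is one of finitely many non-zero linear forms in the $\eps_i$ with $x_i\in B_F$. The $B_F$ are disjoint, so for sufficiently general $\eps$ these conditions on $D_V$ are generic. The weighted number of choices is therefore $N^{I_V}_{g_V,\Delta_V}$. Finally, a tree with numbered ends has no non-trivial automorphisms.
\end{proof}

\begin{example}
Let $\Delta=(v_1,v_2,v_3)$ be ordered counterclockwise and $d=\det(v_1,v_2)$. Then $R_{0,\Delta}=[d]_q$, and up to a linear function $s_\Delta=[d]_q\max(0,\mu_1,\mu_1+\mu_2)$.

The curve (3) of the introduction is the cycle through $V_1=(0,0)$, $V_2=(1,1)$, $V_3=(1,0)$, $V_4=(0,1)$, with primitive vectors on its edges and with the ends $(-1,-2)$, $(1,2)$, $(1,-2)$, $(-1,2)$ at these vertices. The marked points are $V_1$, $V_2$, and one point on each of the last two ends. The flows vanishing on these two ends have as coordinates the value $a$ from $V_1$ to $V_2$ and the value $b$ along the rest of the cycle. In particular the curve is admissible by lemma \ref{rado}.

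Up to linear functions, the two marked vertices contribute $\max(0,a,a-b)$ and $\max(0,-a,b-a)$. These are the support functions of a unimodular triangle $T$ and of $-T$. Hence
\[ \mult(C,x)=\MV(T,-T)=2, \]
although all numbers $N^I_{0,\Delta_V}$ of the four vertices are 1. The type of this curve has codimension 2 in the sense of \cite{GM07}. So the product formula already fails in the first codimension that is excluded there.
\end{example}

\begin{remark}
For points in general position in the sense of \cite{GM07} and $q=1$ we recover the multiplicities of \cite[definition 4.6]{GM07}. The curves then have full genus, and there are two cases.

If no marked point is a vertex, all valences are at most 4 and theorem \ref{formula} (c) applies. For a 4-valent vertex $R_{0,\Delta_V}$ is the largest absolute value of the three products in lemma \ref{four}, because they add up to zero. Otherwise $C$ is regular with exactly one marked vertex $V$. The flows vanishing on the other marked edges are generated by a simple cycle of $\hat\Gamma$ through $V$. On this line the slope of $\max(0,\mu_1,\mu_1+\mu_2)$ jumps by 1, so the multiplicity is $m(C)$.

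Together with remark \ref{rem-gm} this shows that theorem \ref{main} contains \cite[theorem 4.8]{GM07}, as well as the invariance statement of \cite[theorem 1]{IM13}. Our numbers are theirs multiplied by $\#\Aut\Delta$.
\end{remark}

\begin{remark}
We end by placing our results among the other related ones. For $g=0$ and $q=1$ the counts are intersection numbers by \cite{GKM09} and \cite{MR09}. This defines a 0-cycle for special points too, and the locus of such points is studied in \cite{GS12}. Glueing the moduli spaces of the vertices of rational curves along diagonals appears in \cite{GO17}. For $q=1$ and any genus, Herold \cite{He11} derived the invariance for general points from a balancing condition on orbit spaces. For embedded curves and $q=1$ one can also intersect stably with tropicalized Severi varieties \cite{Ka09,Ya13}; in maximal genus this is the tropical Cramer rule of \cite{RST05}. Refined invariance theorems for other constraints, such as \cite{BS19}, \cite{SS24} and \cite{GHZ26}, concern generic constraints and are proved by wall-crossing.

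The mere existence of limit multiplicities could also be extracted from the local wall-crossing arguments of \cite{GM07} and \cite{IM13}. To our knowledge the description of the limits as the admissible curves, the mixed volume formula for their multiplicities, and the refined cycle of theorem \ref{cycle} are new. We do not give a closed formula for the vertex cycles when several marked points lie on one vertex. When all points coincide, such a formula would have to be a closed formula for $N_{g,\Delta}$ itself.
\end{remark}

\end{document}
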